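\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\uW}{\underline{W}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Exponential stability and a uniform fast reaction limit for a free boundary problem in cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a bulk-surface reaction-diffusion model for the response of a cell to a signal, and the nonlocal obstacle problem that is its fast reaction limit. Logioti, Niethammer, R\"oger and Vel\'azquez showed that the limit problem is an $L^1$-contraction and that, for time-constant signals, solutions converge to steady states. We prove that the contraction is exponential for every time-dependent signal, every mass and every cytosolic diffusion coefficient $D$. For $D=\infty$ our rate is $\lambda_1/\Lambda$, where $\lambda_1$ is the spectral gap of the membrane and $\Lambda$ is the contrast of the signal. The order $1/\Lambda$ is optimal for every $D$. It follows that periodic signals produce a unique attracting periodic response, and that the fast reaction limit holds uniformly for all times with the optimal error $\sqrt\eps$. We also prove global exponential stability of the reaction-diffusion system itself for small $\eps$.
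\end{abstract}

\tableofcontents

\section{Introduction}

When a cell detects a chemical stimulus it redistributes certain proteins on its membrane, and a shallow gradient outside becomes a pronounced asymmetry inside. Natural stimuli change with time and are often pulsatile. A basic question for a model of this polarization process is therefore whether the response is determined by the signal alone, and how fast the initial state is forgotten.

\medskip
We address this question for the model of Niethammer, R\"oger and Vel\'azquez \cite{NRV20}, in the scaling used by Logioti, Niethammer, R\"oger and Vel\'azquez \cite{LNRV21}. The cell occupies a domain $\Omega\subset\R^3$ with membrane $\Gamma=\partial\Omega$. A protein occurs on the membrane in an active and an inactive form, with concentrations $U_\eps$ and $v_\eps$, and in the cytosol with concentration $w_\eps$. Given a signal $c=c(x,t)$, these satisfy
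\begin{align}
 \partial_t U_\eps &= \Delta U_\eps + c_\eps v_\eps - a_4\xi_\eps &&\text{on }\Gamma,\label{rd1}\\
 \eps\partial_t v_\eps &= \eps\Delta v_\eps - c_\eps v_\eps + a_4\xi_\eps - a_5v_\eps + a_6w_\eps &&\text{on }\Gamma,\label{rd2}\\
 \eps\partial_t w_\eps &= D\Delta w_\eps\ \text{ in }\Omega,\qquad D\partial_n w_\eps = a_5v_\eps-a_6w_\eps &&\text{on }\Gamma,\label{rd3}
\end{align}
where $1/\eps$ is the size of the reaction rates and
\[
 \xi_\eps=\frac{U_\eps}{\eps+U_\eps},\qquad c_\eps=c+\eps a_1+\frac{\eps a_2U_\eps}{\eps a_3+U_\eps}.
\]
For $D=\infty$ the function $w_\eps$ is constant in space, and \eqref{rd3} is replaced by $\eps|\Omega|w_\eps'=\int_\Gamma(a_5v_\eps-a_6w_\eps)$. In both cases the mass $m=\int_\Gamma(U_\eps+\eps v_\eps)+\eps\int_\Omega w_\eps$ is conserved.

As $\eps\to0$ one obtains, with $g=c/(c+a_5)$, the obstacle-type problem
\begin{align}
 &\partial_tu-\Delta u=-a_4(1-g)\xi+a_6gw &&\text{on }\Gamma,\label{ob1}\\
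 &u\ge0,\qquad 0\le\xi\le1,\qquad u\xi=u &&\text{on }\Gamma,\label{ob2}\\
 &\Delta w=0\ \text{ in }\Omega,\qquad D\partial_nw=a_4(1-g)\xi-a_6gw &&\text{on }\Gamma.\label{ob3}
\end{align}
For $D=\infty$, \eqref{ob3} is replaced by $a_6w=a_4\int_\Gamma(1-g)\xi\big/\int_\Gamma g$. The conserved mass is now $m=\int_\Gamma u$.

\medskip
Steady states were studied in \cite{NRV20}. The paper \cite{LNRV21} contains three main results on the evolution: the limit $\eps\to0$ on bounded time intervals, the fact that the $L^1$-distance of two solutions of \eqref{ob1}--\eqref{ob3} does not increase, and, for time-constant signals, convergence to the steady state. Both limits are obtained by compactness and come without a rate. Later work concerns continuity and jumps of the free boundary \cite{LNRV23,LNRV24} and localization for small mass \cite{FNV26,NRV26}. We are not aware of a rate for either limit, or of a result on the long-time behavior under time-dependent signals. For convergence rates in a different bulk-surface fast reaction limit see \cite{HTT26}.

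\medskip
Our main result, Theorem \ref{T.contraction}, states that two solutions of \eqref{ob1}--\eqref{ob3} with the same mass satisfy
\[
 \|u_1(t)-u_2(t)\|_{L^1(\Gamma)}\le e^{-\lambda(t-t_0)}\|u_1(0)-u_2(0)\|_{L^1(\Gamma)},\qquad
 \lambda=\frac{\lambda_1}{(1+C_0/D)\,\Lambda}.
\]
Here $\lambda_1$ is the first positive eigenvalue of $-\Delta$ on $\Gamma$, and $\Lambda=\sup g/\inf g$ is the \emph{contrast} of the signal. The constants $t_0$ and $C_0$ depend only on $\Omega$ and $a_6$. The estimate is thus uniform in the mass, in the initial data and in the variation of the signal in space and time. It needs no nondegeneracy of the free boundary.

One might hope that the factor $1/\Lambda$ could be removed, so that the cell always forgets at the rate of membrane diffusion. Theorem \ref{T.optimal} shows that this is false: for every $D$ the best rate lies between two constant multiples of $1/\Lambda$. We also prove that the error in the fast reaction limit is of order $\sqrt\eps$ uniformly in time, that this order is attained, and that \eqref{rd1}--\eqref{rd3} is itself globally exponentially stable for small $\eps$.

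\medskip
The difference $z=u_1-u_2$ evolves like the density of a diffusing particle that is removed at some rate and then put back elsewhere. Such processes have been analyzed for a fixed domain and a fixed return law \cite{GK07,BP09}. Here the removal rate is unbounded, and both it and the return law depend on time. This also obstructs a direct use of the Harnack inequality, which makes the $L^1$-contraction strict for viscous conservation laws \cite{Shi16,DS22}. We show instead that the $L^2$-norm of $z$ can grow only if its $L^1$-norm decreases. For $D=\infty$ the precise statement is that
\begin{equation}\label{lyap}
 t\mapsto e^{\lambda_1t}\,\|z(t)\|_{L^2(\Gamma)}\,\|z(t)\|_{L^1(\Gamma)}^{\Lambda-1}\quad\text{is nonincreasing.}
\end{equation}
We combine this with the smoothing argument of Nash \cite{Nash58}. For finite $D$ we add nonlocal terms to the $L^2$-norm which cancel the singular part of the exchange with the cytosol.

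\medskip
The paper is organized as follows. Section \ref{S2} writes both reduced models as one nonlocal equation on $\Gamma$. Section \ref{S3.1} proves the exponential contraction, Section \ref{S3.2} applies it to steady and periodic states, and Section \ref{S3.3} shows that the rate has the optimal order. The fast reaction limit is treated in Section \ref{S4.1} and the stability of the reaction-diffusion system in Section \ref{S4.2}.

\subsection{Notation and Assumptions}

\textbf{Notation:} Integrals without a domain are taken over $\Gamma$ with respect to surface measure. We write $\|\cdot\|_p$ for the norm of $L^p(\Gamma)$, $\bar f$ for the mean value of $f$ on $\Gamma$, and $z_\pm=\max\{\pm z,0\}$. An operator is called positive if it maps nonnegative functions to nonnegative functions.

\medskip\noindent
\textbf{Assumptions:} The domain $\Omega$ is bounded and $\Gamma$ is connected and of class $C^3$. Connectedness is necessary for stability, since for a constant signal every positive locally constant function is a steady state. We assume $a_1,a_2\ge0$, $a_3,\dots,a_6>0$ and $1\le D\le\infty$. The signal is smooth and $c\ge c_0>0$. We fix numbers with $0<g_0\le g\le g_1\le1$ and put
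\[
 \Lambda=g_1/g_0,\qquad \ell=a_6/D,\qquad \kappa=\ell g_1\in[0,a_6].
\]

For nonnegative $L^2$ data, \eqref{rd1}--\eqref{rd3} has a global nonnegative weak solution, see \cite{HR18} and \cite[Section 2]{LNRV21}. For nonnegative $u(0)\in L^2(\Gamma)$, problem \eqref{ob1}--\eqref{ob3} has a unique solution \cite[Theorems 2.2, 2.5, 3.1, 4.1]{LNRV21}. It satisfies $u\in C^0([0,T];L^2(\Gamma))\cap L^2(0,T;H^1(\Gamma))$ and $u\in W^{2,1}_p(\Gamma\times(\delta,T))$ for all $0<\delta<T$ and $p<\infty$. We write $u(t)=S(t,s)u(s)$.

\section{The reduced models as a nonlocal surface equation}\label{S2}

In this section $g$ only needs to be measurable with $g_0\le g\le g_1$. Let $\cN$ be the Dirichlet-to-Neumann operator of $\Omega$. It is self-adjoint on $L^2(\Gamma)$, has nonnegative discrete spectrum, and its kernel consists of the constants. We use the following facts from \cite[Lemma 2.6]{LNRV21}. If $0\le h\in L^\infty(\Gamma)$ and $h\not\equiv0$, then $L_h=(\cN+h)^{-1}$ is bounded and self-adjoint on $L^2(\Gamma)$, $L_hh=1$, and there is $\delta=\delta(h,\Omega)>0$ with
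\begin{equation}\label{Lpos}
 L_h\sigma\ge\delta\,\bar\sigma\qquad\text{for all }\sigma\ge0.
\end{equation}
Define
\[
 R_g\sigma=\begin{cases}\ell L_{\ell g}\sigma&\text{if }D<\infty,\\ \bar\sigma/\bar g&\text{if }D=\infty,\end{cases}
 \qquad Q_g\sigma=gR_g\sigma-\sigma .
\]
We write $Q_g^\infty\sigma=g\bar\sigma/\bar g-\sigma$ for the operator belonging to $D=\infty$. Equations \eqref{ob1} and \eqref{ob3} become
\begin{equation}\label{nonlocal}
 \partial_tu-\Delta u=Q_g\big(a_4(1-g)\xi\big),\qquad a_6w=R_g\big(a_4(1-g)\xi\big).
\end{equation}
The operator $R_g$ is positive and self-adjoint, and $R_gg=1$. Hence
\begin{equation}\label{Rprop}
 \int gR_g\sigma=\int\sigma,\qquad \|gR_g\sigma\|_1\le\|\sigma\|_1,\qquad \|R_g\sigma\|_\infty\le g_0^{-1}\|\sigma\|_\infty .
\end{equation}

\begin{lemma}\label{L.green}
There are $\rho>0$ and a positive self-adjoint operator $\cG$ on $L^2(\Gamma)$, both depending only on $\Omega$ and $a_6$, such that $\cG:L^2(\Gamma)\to H^1(\Gamma)$ is bounded and the following holds. If $0\le\sigma\in L^2(\Gamma)$ and $W=R_g\sigma$, then
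\begin{equation}\label{green}
 \ell\,\cG Q_g\sigma=\overline W-W,\qquad \overline W\le(1+\kappa/\rho)\inf_\Gamma W .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cM\sigma=\bar\sigma$, and put $\cG_h=(\cN+h+\rho\cM)^{-1}$ for constants $h\ge0$ and $\rho>0$. For $h>0$ we have $\cG_h=L_h-\frac{\rho}{h(h+\rho)}\cM$. By \eqref{Lpos} we can fix $\rho$ so small that $\cG_{a_6}$ is positive. Its norm on $L^2(\Gamma)$ is less than $1/a_6$. Therefore $\cG_h=\sum_{n\ge0}(a_6-h)^n\cG_{a_6}^{n+1}$ is positive for all $0\le h\le a_6$. We take $\cG=\cG_0$. It maps $L^2(\Gamma)$ boundedly into $H^1(\Gamma)$ by the regularity theory for the Neumann problem \cite{JK81}.

For $D=\infty$ the function $W$ is constant and \eqref{green} is trivial. For $D<\infty$ we have $\cN W=-\ell Q_g\sigma$ and $\cG\cN W=W-\overline W$, which gives the first claim. Moreover $(\cN+\kappa)W=\ell\sigma+\ell(g_1-g)W\ge0$. Thus
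\[
 W=\cG_\kappa\big((\cN+\kappa)W+\rho\overline W\big)\ge\rho\overline W\,\cG_\kappa1=\frac{\rho}{\kappa+\rho}\overline W.\qedhere
\]
\end{proof}

\begin{lemma}\label{L.signal}
Let $g_0\le g,\tilde g\le g_1$ and $0\le\xi\le1$. Then
\begin{align}
 \|Q_g((1-g)\xi)-Q_{\tilde g}((1-\tilde g)\xi)\|_1&\le4g_0^{-1}\|g-\tilde g\|_1,\label{sig1}\\
 \|Q_g((1-g)\xi)-Q^\infty_g\xi\|_1&\le2g_1|\Gamma|\,(1+\Lambda\ell/\rho).\label{sig2}
\end{align}
\end{lemma}

\begin{proof}
The definition of $R_g$ gives $R_g\sigma-R_{\tilde g}\sigma=R_g((\tilde g-g)R_{\tilde g}\sigma)$, and so $Q_g\sigma-Q_{\tilde g}\sigma=Q_g((\tilde g-g)R_{\tilde g}\sigma)$. Now \eqref{sig1} follows from \eqref{Rprop}, which includes the bound $\|Q_g\sigma\|_1\le2\|\sigma\|_1$.

For \eqref{sig2} let $W=R_g\xi$. By \eqref{Rprop}, $\bar\xi/\bar g$ is the mean of $W$ with weight $g$, and $\inf W\le1/g_0$. Hence \eqref{green} yields
\[
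 \|Q_g\xi-Q_g^\infty\xi\|_1\le2\int g\,(W-\inf W)\le2g_1|\Gamma|\frac\kappa\rho\inf W\le 2g_1|\Gamma|\Lambda\ell/\rho .
\]
Finally $\|Q_g(g\xi)\|_1\le2g_1|\Gamma|$.
\end{proof}

We need the $L^1$-contraction of \cite{LNRV21} with an error term. We call $(\tilde u,\tilde\xi)$ an \emph{approximate solution with residual $r$} if $\tilde u$ has the regularity of a solution, \eqref{ob2} holds, and $\partial_t\tilde u-\Delta\tilde u=Q_g(a_4(1-g)\tilde\xi)+r$.

\begin{lemma}\label{L.approx}
If $u$ is a solution and $\tilde u$ is an approximate solution with residual $r$, then for $s\le t$
\[
 \|\tilde u(t)-u(t)\|_1\le\|\tilde u(s)-u(s)\|_1+\int_s^t\|r\|_1\,dt'.
\]
\end{lemma}

\begin{proof}
Put $z=\tilde u-u$ and $\sigma=a_4(1-g)(\tilde\xi-\xi)$. Then $\sigma z\ge0$ by \eqref{ob2}. Let $\vartheta=\sgn z$ where $z\ne0$ and $\vartheta=\sgn\sigma$ where $z=0$, so that $\vartheta\sigma=|\sigma|$. By Stampacchia's lemma, $Q_g\sigma+r=\partial_tz-\Delta z$ vanishes almost everywhere on $\{z=0\}$. Kato's inequality \cite{Kato72} and \eqref{Rprop} give
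\[
 \frac d{dt}\|z\|_1\le\int\vartheta\,(Q_g\sigma+r)\le\|gR_g\sigma\|_1-\|\sigma\|_1+\|r\|_1\le\|r\|_1.\qedhere
\]
\end{proof}

\section{Exponential stability for the reduced models}\label{S3}

\subsection{Exponential $L^1$-contraction}\label{S3.1}

\begin{theorem}\label{T.contraction}
There are $C_0,t_0>0$, depending only on $\Omega$ and $a_6$, with the following property. Let $1\le D\le\infty$, and let $u_1,u_2$ be solutions of \eqref{ob1}--\eqref{ob3} with the same mass. Then for all $0\le s\le t$
\begin{equation}\label{main}
 \|u_1(t)-u_2(t)\|_1\le e^{-\lambda(t-s-t_0)}\|u_1(s)-u_2(s)\|_1,\qquad\lambda=\frac{\lambda_1}{(1+C_0/D)\,\Lambda}.
\end{equation}
\end{theorem}

\begin{proof}
All constants in this proof depend only on $\Omega$ and $a_6$. Let $z=u_1-u_2$ and $E=\int z_+=\int z_-=\frac12\|z\|_1$. By Lemma \ref{L.approx}, $E$ is nonincreasing. We may therefore assume that $t>s+t_0$ and that $E>0$ on $[s,t]$. By continuity we may also assume $s>0$. The functionals below are then absolutely continuous, and the computations hold at almost every time.

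\medskip\noindent
\emph{Step 1: The positive and negative parts.} Let $\sigma=a_4(1-g)(\xi_1-\xi_2)$, so that $\sigma z\ge0$. Let $\chi_\pm$ be the characteristic functions of $A_\pm=\{\pm z>0\}$, and put
\[
 W_\pm=R_g\sigma_\pm,\qquad f_\pm=gW_\pm-\sigma_\pm,\qquad j=g\,(\chi_-W_++\chi_+W_-)\ge0 .
\]
Then $\partial_tz-\Delta z=f:=f_+-f_-$. We claim that
\begin{equation}\label{split}
 \chi_+f\le f_+-j,\qquad-\chi_-f\le f_--j .
\end{equation}
On $A_+$ we have $\sigma_-=0$, hence $f_-=gW_-=j$, and both relations are equalities. The same holds on $A_-$. Almost everywhere on $\{z=0\}$ we have $j=0$, and $f_+=f_-$ by Stampacchia's lemma. This common value is nonnegative because one of $\sigma_+,\sigma_-$ vanishes. This proves \eqref{split}. Kato's inequality now gives
\begin{equation}\label{sub}
 \int\big(\phi\,\partial_tz_\pm+\nabla\phi\cdot\nabla z_\pm\big)\le\int(f_\pm-j)\phi\qquad\text{for all }0\le\phi\in H^1(\Gamma).
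\end{equation}

Write $\uW_\pm=\inf_\Gamma W_\pm$. Since $\int f_\pm=0$, the choice $\phi=1$ yields
\[
 -E'\ge\int j\ge g_0\big(|A_-|\uW_++|A_+|\uW_-\big).
\]
By the Cauchy--Schwarz inequality, $E^2\le|A_\pm|\,\|z\|_2^2$. Therefore
\begin{equation}\label{key}
 g_0E\,(\uW_++\uW_-)\le J:=-\frac{E'}E\,\|z\|_2^2 .
\end{equation}

\noindent
\emph{Step 2: An energy estimate.} We use $\phi_\pm=z_\pm+\kappa\cG z_\pm\ge z_\pm$ in \eqref{sub}. By Lemma \ref{L.green},
\[
 f_\pm+\kappa\cG f_\pm=gW_\pm-\sigma_\pm+g_1(\overline W_\pm-W_\pm)\le g_1\overline W_\pm\le(1+\kappa/\rho)g_1\uW_\pm .
\]
As $\cG$ is self-adjoint, this gives $\int f_\pm\phi_\pm\le(1+\kappa/\rho)g_1\uW_\pm E$. Also $\int j\phi_\pm\ge\int jz_\pm\ge g_0\uW_\mp E$. We add the two inequalities \eqref{sub} and use \eqref{key}. For $F_1=\int(z_+\phi_++z_-\phi_-)$ we obtain
\begin{equation}\label{F1}
 \tfrac12F_1'+\|\nabla z\|_2^2\le C_1\kappa\|\nabla z\|_2\|z\|_2+\big((1+\kappa/\rho)\Lambda-1\big)J,
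\end{equation}
where $C_1$ is the norm of $\cG:L^2(\Gamma)\to H^1(\Gamma)$.

To absorb the first term on the right, let $\Pi$ be the orthogonal projection onto the eigenfunctions of $-\Delta$ with eigenvalues at most $L$. Since $\bar z=0$, we have $\|z\|_2^2\le L^{-1}\|\nabla z\|_2^2+\lambda_1^{-1}\|\nabla\Pi z\|_2^2$. With $L=4C_1^2a_6^2$ and $M=C_1^2a_6/\lambda_1$, Young's inequality gives
\begin{equation}\label{absorb}
 C_1\|\nabla z\|_2\|z\|_2\le\frac1{2a_6}\|\nabla z\|_2^2+M\|\nabla\Pi z\|_2^2 .
\end{equation}
The range of $\Pi$ is spanned by finitely many bounded functions, so $\|\Pi z\|_\infty\le CE$. By \eqref{Rprop} and \eqref{green}, $\|f\|_1\le2\int g(W_++W_-)\le Cg_1(\uW_++\uW_-)$. Hence, by \eqref{key},
\begin{equation}\label{F2}
 \frac12\frac d{dt}\|\Pi z\|_2^2+\|\nabla\Pi z\|_2^2=\int f\,\Pi z\le C\Lambda J .
\end{equation}
Let $F=F_1+\kappa M\|\Pi z\|_2^2$, and note that $1-\frac\kappa{2a_6}\ge(1+\frac\kappa{a_6})^{-1}$ because $\kappa\le a_6$. From \eqref{F1}--\eqref{F2} we conclude, with $k=1+C_2\kappa$ for a suitable $C_2$, that
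\[
 \|z\|_2^2\le F\le k\|z\|_2^2,\qquad \tfrac12F'+k^{-1}\|\nabla z\|_2^2\le(k\Lambda-1)J .
\]
Division by $F$ leads to
\begin{equation}\label{logF}
 \frac{F'}{2F}+(k\Lambda-1)\frac{E'}E\le-\frac{\|\nabla z\|_2^2}{k^2\|z\|_2^2}.
\end{equation}
For $D=\infty$ we have $k=1$ and $F=\|z\|_2^2$, and \eqref{logF} implies \eqref{lyap}.

\medskip\noindent
\emph{Step 3: Conclusion.} The left-hand side of \eqref{logF} is the derivative of
\[
 Y=\log\frac{\sqrt{|\Gamma|F}}{2E}+k\Lambda\log\frac E{E(s)} .
\]
The first summand is nonnegative, because $2E=\|z\|_1\le|\Gamma|^{1/2}\|z\|_2$. The second is nonpositive. Nash's inequality $\|z\|_2^4\le C\|\nabla z\|_2^2\|z\|_1^2$ for functions of mean zero on $\Gamma$ therefore gives
\[
 e^{2Y}\le\frac{k|\Gamma|\,\|z\|_2^2}{\|z\|_1^2}\le C\frac{\|\nabla z\|_2^2}{\|z\|_2^2}.
\]
By \eqref{logF} there is a constant $t_0$ with $(e^{-2Y})'\ge1/t_0$. Consequently $Y(s+t_0)\le0$. By \eqref{logF} and Poincar\'e's inequality we also have $Y'\le-\lambda_1k^{-2}$, and thus
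\[
 k\Lambda\log\frac{E(t)}{E(s)}\le Y(t)\le-\lambda_1k^{-2}(t-s-t_0).
\]
Since $\kappa\le a_6/D\le a_6$, we have $k^3\le1+C_0/D$, and \eqref{main} follows.
\end{proof}

\subsection{Global stability of steady and periodic states}\label{S3.2}

We use the following standard consequence of parabolic $L^p$-theory \cite{LSU68}. If $|\partial_tu-\Delta u|\le K$ and $\|u(t)\|_1\le m$ for $t\ge0$, then
\begin{equation}\label{reg}
 \|u\|_{W^{2,1}_p(\Gamma\times(t,t+1))}+\|u(t)\|_{C^{1,3/4}(\Gamma)}\le C(p,\Gamma)(m+K)\qquad\text{for }t\ge1 .
\end{equation}
By \eqref{Rprop} this applies to solutions of \eqref{nonlocal} with $K=a_4\Lambda$.

\begin{theorem}\label{T.stability}
Let the signal be defined for all $t\in\R$, and let $m>0$.
\begin{enumerate}
\item There is exactly one solution $u_*$ of \eqref{ob1}--\eqref{ob3} on $\Gamma\times\R$ with mass $m$. It is $T$-periodic if $c$ is $T$-periodic, and stationary if $c$ does not depend on time.
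\item Every solution $u$ on $\Gamma\times[0,\infty)$ with mass $m$ satisfies, for $t\ge1$,
\[
 \|u(t)-u_*(t)\|_1\le2m\,e^{-\lambda(t-t_0)},\qquad\|u(t)-u_*(t)\|_{C^1(\Gamma)}\le C(m+a_4\Lambda)e^{-\lambda t/5},
\]
where $C$ depends only on $\Omega$ and $a_6$.
\item If $\tilde u$ is a solution with mass $m$ for another signal with $g_0\le\tilde g\le g_1$, then
\[
 \|\tilde u(t)-u(t)\|_1\le e^{-\lambda(t-t_0)}\|\tilde u(0)-u(0)\|_1+\frac{4a_4}{g_0}\int_0^te^{-\lambda(t-s-t_0)}\|\tilde g(s)-g(s)\|_1\,ds .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u^n(t)=S(t,-n)(m/|\Gamma|)$. For $n'\ge n\ge-t$, Theorem \ref{T.contraction} gives $\|u^n(t)-u^{n'}(t)\|_1\le2me^{-\lambda(t+n-t_0)}$. By \eqref{reg}, $u^n$ converges locally uniformly to some $u_*$. Along a subsequence $\xi^n$ converges weakly* in $L^\infty$, and we can pass to the limit in \eqref{ob2} and \eqref{nonlocal}. Uniqueness follows from \eqref{main} with $s\to-\infty$. By uniqueness, $u_*$ is invariant under every time shift that leaves $c$ invariant. This proves the first statement.

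The second follows from \eqref{main}, \eqref{reg} and the interpolation inequality $\|z\|_{C^1}\le C\|z\|_1^{1/5}\|z\|_{C^{1,3/4}}^{4/5}$.

For the third, \eqref{sig1} shows that $\tilde u$ is an approximate solution for $g$ with $\|r\|_1\le4a_4g_0^{-1}\|\tilde g-g\|_1$. For a partition $0=s_0<\dots<s_N=t$ write
\begin{equation}\label{telescope}
 \tilde u(t)-S(t,0)\tilde u(0)=\sum_{n=1}^N\Big(S(t,s_n)\tilde u(s_n)-S(t,s_n)S(s_n,s_{n-1})\tilde u(s_{n-1})\Big).
\end{equation}
By Theorem \ref{T.contraction} and Lemma \ref{L.approx}, the $n$-th term has $L^1$-norm at most $e^{-\lambda(t-s_n-t_0)}\int_{s_{n-1}}^{s_n}\|r\|_1$. We refine the partition, and apply \eqref{main} to $S(t,0)\tilde u(0)-u(t)$.
\end{proof}

\subsection{Optimality of the rate}\label{S3.3}

\begin{theorem}\label{T.optimal}
There is a constant $C_\Gamma$, depending only on $\Gamma$, with the following property. For all $1\le D\le\infty$, $\Lambda\ge1$ and $T>0$ there are a smooth signal with $\sup g/\inf g\le\Lambda$ and solutions $u_1\ne u_2$ of \eqref{ob1}--\eqref{ob3} with the same mass such that
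\begin{equation}\label{lower}
 \|u_1(T)-u_2(T)\|_1\ge\tfrac12e^{-\mu T}\|u_1(0)-u_2(0)\|_1,\qquad\mu=\min\{\lambda_1,C_\Gamma/\Lambda\}.
\end{equation}
\end{theorem}

Let $\lambda_*$ be the supremum of the rates for which an estimate like \eqref{main} holds, with some prefactor, for all signals of contrast at most $\Lambda$. Since $T$ is arbitrary, Theorems \ref{T.contraction} and \ref{T.optimal} give
\[
 \frac{\lambda_1}{(1+C_0/D)\,\Lambda}\le\lambda_*\le\min\Big\{\lambda_1,\frac{C_\Gamma}\Lambda\Big\}.
\]

In the example, $u_1-u_2$ is close to the difference of two bumps with disjoint supports. Short pulses of the signal act on each bump in turn and return the mass that has diffused outwards to its center. Only a fraction of order $1/\Lambda$ of this mass is lost. During a pulse diffusion is negligible, as in the small mass regime of \cite{NRV26}.

\begin{proof}
Dividing $u$ by $a_4$, we may assume $a_4=1$. If $g$ is constant, then $Q_g1=0$, and every nonnegative solution of the heat equation solves \eqref{nonlocal} with $\xi=1$. A first eigenfunction added to a large constant then gives the rate $\lambda_1$. It remains to obtain the inequality in \eqref{lower}, for given $0<\mu\le\lambda_1$, with a signal of contrast at most $C_\Gamma/\mu$.

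We first construct a function $G>0$ and two pairs $(\tilde u_i,\tilde\xi_i)$ that satisfy \eqref{ob2} and have small residuals
\[
 r_i=\partial_t\tilde u_i-\Delta\tilde u_i-Q_G^\infty\tilde\xi_i .
\]
They depend on small parameters $\eta,\tau,\theta$, which will be chosen in this order.

\medskip\noindent
\emph{Step 1: The profile.} Fix nonnegative $\zeta_1,\zeta_2\in C^2(\Gamma)$ with disjoint supports and $\bar\zeta_j=1$. Let $\zeta=\zeta_1-\zeta_2$ and $C_*=\lambda_1+\max_j\|\Delta\zeta_j\|_\infty$. For $j=1,2$ put
\[
 q_j^0=\mu-\mu\zeta_j-\Delta\zeta_j,\qquad O_j=\{\zeta_j>0\}\cap\{q_j^0<\mu\}.
\]
The set $O_j$ is open, and $q_j^0$ has mean zero. Since $\Delta\zeta_j=0$ almost everywhere on $\{\zeta_j=0\}$, we have $\mu\le q_j^0\le C_*$ almost everywhere outside $O_j$. Let $\beta_j\in[\mu,C_*]$ be the mean of $q_j^0$ over $\Gamma\setminus O_j$. Then $q_j^0=\beta_j(1+h_j^0)-\sigma_j^0$, where
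\[
 h_j^0=(q_j^0/\beta_j-1)\chi_{\Gamma\setminus O_j},\qquad\sigma_j^0=(\beta_j-q_j^0)\chi_{O_j}\ge0 .
\]
The means of $h_j^0$ and $\sigma_j^0$ are $0$ and $\beta_j$.

We approximate $\sigma_j^0$ in $L^1$ by a $C^2$ function $\sigma_j\ge0$ with compact support $K_j\subset O_j$. Then we approximate $h_j^0$ by a $C^2$ function $h_j$ that vanishes near $K_j$. After rescaling $\sigma_j$, and decreasing the positive or the negative part of $h_j$ if necessary, we have
\[
 \bar\sigma_j=\beta_j,\qquad\bar h_j=0,\qquad\mu/\beta_j\le1+h_j\le C_*/\beta_j,\qquad\|q_j-q_j^0\|_1\le\eta,
\]
where $q_j=\beta_j(1+h_j)-\sigma_j$. The function $d=-\mu\zeta-q_1+q_2$ has mean zero and satisfies $\|d-\Delta\zeta\|_1\le2\eta$. Finally we choose $b_j\in C^2(\Gamma)$ with $b_j\ge0$, $\bar b_j=1$ and $\{b_j=0\}=K_j$.

\medskip\noindent
\emph{Step 2: The functions $\tilde u_i$.} We divide time into cycles $n=0,1,\dots$. Each consists of four intervals of lengths $\tau,\theta,\tau,\theta$. Only cycles with $n\le T/(2\tau)$ are needed. For these, $p_n=(1-2\mu\tau)^n\ge e^{-\mu T}-o(1)$ as $\tau\to0$. Let $Z$ be continuous and affine in time on each interval, with $Z(0)=\zeta$ and with the increments
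\[
 \tau p_nd,\qquad2\tau p_nq_1,\qquad\tau p_nd,\qquad-2\tau p_nq_2
\]
in cycle $n$. Their sum is $-2\mu\tau p_n\zeta$. Hence $Z=p_n\zeta$ at the start of cycle $n$, and $\|Z-p_n\zeta\|_{C^2}\le C_\eta\tau$ throughout it.

We require $\tilde u_1-\tilde u_2=\theta Z$ at all times, and $\tilde u_2(0)=\theta M$ with a large constant $M$. Parametrizing the short intervals affinely by $s\in[0,1]$, we set
\[
 \tilde u_2=\theta(Mb_1+sh_1)\ \text{ on the second interval},\qquad\tilde u_1=\theta(Mb_2+sh_2)\ \text{ on the fourth}.
\]
On the first and third intervals we interpolate affinely in time. Both functions then have mean $\theta M$ at all times.

For small $\tau$ we have $Z>0$ on a fixed neighborhood of $K_1$ and $Z<0$ on a fixed neighborhood of $K_2$. The function $b_j$ is bounded away from zero outside the neighborhood of $K_j$, and also on $\supp h_j$. So for large $M$, independent of $\theta$, both $\tilde u_i$ are nonnegative at $t=0$ and on the short intervals. By interpolation they are nonnegative throughout.

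\medskip\noindent
\emph{Step 3: The signal and the residuals.} On the first and third intervals let $\tilde\xi_1=\tilde\xi_2=1$ and $G=1+\partial_t\tilde u_2-\Delta\tilde u_2$. Then $\bar G=1$, and $|G-1|\le\frac13$ for small $\theta$. We get $r_2=0$ and $r_1=\theta(p_nd-\Delta Z)$, so that $\|r_1\|_1\le\theta(2\eta+C_\eta\tau)$.

On the second interval let $\nu=2\tau p_n$ and
\[
 \tilde\xi_1=1,\qquad\tilde\xi_2=1-\frac{\nu\sigma_1}{1+\nu\beta_1},\qquad G=h_1+\tilde\xi_2 .
\]
For small $\tau$ we have $\frac12\le\tilde\xi_2\le1$. Since $\tilde u_2=0$ on $K_1$, condition \eqref{ob2} holds. Moreover $\bar G=\overline{\tilde\xi_2}=(1+\nu\beta_1)^{-1}$, and therefore
\[
 Q_G^\infty\tilde\xi_2=h_1=\partial_t\tilde u_2,\qquad Q_G^\infty\tilde\xi_1=(1+\nu\beta_1)G-1=h_1+\nu q_1=\partial_t\tilde u_1 .
\]
Thus $r_i=-\Delta\tilde u_i=O(\theta)$. We have $\frac12\le G\le1$ on $K_1$ and $G=1+h_1$ elsewhere, so $\max_\Gamma G/\min_\Gamma G\le2C_*/\mu$. On the fourth interval we do the same with the indices $1$ and $2$ exchanged.

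The short intervals have total length at most $\theta(2+T/\tau)$. Altogether
\begin{equation}\label{residual}
 \int_0^T\|r_i\|_1\,dt\le\theta\big(T(2\eta+C_\eta\tau)+C_{\eta,\tau}\theta\big),
\end{equation}
where the constants may also depend on $\mu$ and $T$.

\medskip\noindent
\emph{Step 4: Exact solutions.} Put $C_\Gamma=2C_*$ and $g=\theta^2G/\max_\Gamma G(\cdot,t)$. Then $\theta^2\mu/C_\Gamma\le g\le\theta^2$ and $Q_g^\infty=Q_G^\infty$. By \eqref{sig2}, the $\tilde u_i$ are approximate solutions of \eqref{nonlocal} for the given $D$, and their residuals still satisfy \eqref{residual} with a larger $C_{\eta,\tau}$. By \eqref{sig1}, this remains true if we replace $g$ by a smooth function with the same bounds that is sufficiently close in $L^1$. The signal is $c=a_5g/(1-g)$.

Let $u_i$ be the solution with $u_i(0)=\tilde u_i(0)$. Then $\|u_1(0)-u_2(0)\|_1=\theta\|\zeta\|_1$. By Lemma \ref{L.approx},
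\[
 \theta^{-1}\|u_1(T)-u_2(T)\|_1\ge\|Z(T)\|_1-2T(2\eta+C_\eta\tau)-2C_{\eta,\tau}\theta .
\]
Since $\|Z(T)\|_1\ge e^{-\mu T}\|\zeta\|_1-o(1)$ as $\tau\to0$, we obtain \eqref{lower} by choosing first $\eta$, then $\tau$ and then $\theta$ small.
\end{proof}

\begin{remark}
The example has small mass and a rapidly changing signal. Large masses behave differently. By \eqref{ob1} we have $u(t)\ge e^{\Delta}u(t-1)-a_4$, which is positive if $m\ge C(\Gamma)a_4$. Differences of such solutions solve the heat equation for $t\ge1$, so the rate is $\lambda_1$ for every signal. We have not determined the exact value of $\lambda_*$ in general, nor whether it improves if only time-constant signals are admitted.
\end{remark}

\section{The fast reaction limit}\label{S4}

In this section we fix $D\in[1,\infty]$ and assume in addition that $c$ is bounded and Lipschitz continuous on $\Gamma\times[0,\infty)$. Constants may depend on $\Omega$, $D$, $a_1,\dots,a_6$, $c_0$ and the Lipschitz norm of $c$, but not on $\eps\in(0,1]$ or on time. For $D=\infty$, terms that contain $\nabla w_\eps$ are to be omitted.

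\subsection{Convergence uniformly in time}\label{S4.1}

\begin{theorem}\label{T.limit}
Let $(U_\eps,v_\eps,w_\eps)$ be a nonnegative solution of \eqref{rd1}--\eqref{rd3} with $\|v_\eps(0)\|_2+\|w_\eps(0)\|_{L^2(\Omega)}\le K$. Let $u$ be a solution of \eqref{ob1}--\eqref{ob3} with the same mass. Then
\begin{equation}\label{rate}
 \|U_\eps(t)-u(t)\|_2\le C\big(e^{-\lambda t}\|U_\eps(0)-u(0)\|_2+\sqrt\eps\,\big)\qquad\text{for all }t\ge0,
\end{equation}
where $C$ depends on $K$ but not on the mass.
\end{theorem}

\begin{proof}
\emph{Step 1: Bounds.} As in \cite[Theorems 2.1, 2.4]{LNRV21}, we test \eqref{rd2} with $a_5v_\eps$ and \eqref{rd3} with $a_6w_\eps$. This gives
\begin{multline}\label{vw}
 \frac\eps2\frac d{dt}\Big(a_5\|v_\eps\|_2^2+a_6\|w_\eps\|_{L^2(\Omega)}^2\Big)+a_5c_0\|v_\eps\|_2^2\\
 +a_6D\|\nabla w_\eps\|_{L^2(\Omega)}^2+\|a_5v_\eps-a_6w_\eps\|_2^2\le a_4a_5\int v_\eps .
\end{multline}
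The last three terms on the left control $\|v_\eps\|_2^2+\|w_\eps\|_{L^2(\Omega)}^2$. This quantity is therefore bounded uniformly in $\eps$ and $t$.

For the limit problem put $v=(a_4\xi+a_6w)/(c+a_5)$. By \eqref{Rprop} and the maximum principle, $v$ and $w$ are bounded. We have $\partial_tu-\Delta u=cv-a_4\xi=a_6w-a_5v$ and, if $D<\infty$, $D\partial_nw=a_5v-a_6w$.

\medskip\noindent
\emph{Step 2: An energy inequality.} Let $z=U_\eps-u$, $p=z+\eps v_\eps$, $y=v_\eps-v$ and $\omega=w_\eps-w$. Then $\int p+\eps\int_\Omega w_\eps=0$, and
\begin{align}
 \partial_tz-\Delta z&=cy+(c_\eps-c)v_\eps-a_4(\xi_\eps-\xi),\label{eqz}\\
 \partial_tp-\Delta p&=a_6\omega-a_5y .\label{eqp}
\end{align}
We have $|c_\eps-c|\le C\eps$. Distinguishing the cases $u>0$ and $u=0$, we also find $(\xi-\xi_\eps)z\le(1-\xi_\eps)U_\eps\le\eps$. Testing \eqref{eqz} with $a_5z/c$ and \eqref{eqp} with $p$ yields
\begin{align}
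 \frac d{dt}\int\frac{a_5z^2}{2c}+C^{-1}\|\nabla z\|_2^2&\le a_5\int yz+C(\|z\|_2^2+\eps),\label{e1}\\
 \frac d{dt}\int\frac{p^2}2+\|\nabla p\|_2^2&=a_6\int\omega p-a_5\int yp .\label{e2}
\end{align}

For $D<\infty$ let $\Phi\in H^1(\Omega)$ be the function of mean zero with
\[
 \int_\Omega\nabla\Phi\cdot\nabla\phi=\int p\phi+\eps\int_\Omega w_\eps\phi\qquad\text{for all }\phi\in H^1(\Omega).
\]
Regularity for the Neumann problem gives $\|\Phi\|_{H^1(\Omega)}+\|\Phi\|_{H^1(\Gamma)}\le C(\|z\|_2+\eps)$. We test \eqref{eqp}, and the difference of \eqref{rd3} and \eqref{ob3}, with $\Phi$. The exchange terms on $\Gamma$ cancel in the sum, and we get
\[
 \frac d{dt}\frac12\int_\Omega|\nabla\Phi|^2=-\int\nabla p\cdot\nabla\Phi-D\int_\Omega\nabla\omega\cdot\nabla\Phi .
\]
Multiplying by $\ell$ and using the definition of $\Phi$ with $\phi=\omega$, we arrive at
\begin{equation}\label{e3}
 \frac d{dt}\frac\ell2\int_\Omega|\nabla\Phi|^2=-\ell\int\nabla p\cdot\nabla\Phi-a_6\int\omega p-a_6\eps\int_\Omega\omega w_\eps .
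\end{equation}
For $D=\infty$ we put $\Phi=0$. Then \eqref{e3} still holds, because $\omega$ is constant in space.

We add \eqref{e1}--\eqref{e3}. The terms $a_6\int\omega p$ cancel. By Step 1, $\int y(z-p)=-\eps\int yv_\eps$ and $\eps\int_\Omega\omega w_\eps$ are $O(\eps)$. The term $\ell\int\nabla p\cdot\nabla\Phi$ is absorbed by Young's inequality. Hence $H=\frac12\int(a_5z^2/c+p^2)+\frac\ell2\int_\Omega|\nabla\Phi|^2$ satisfies
\begin{equation}\label{H}
 H'+C^{-1}\|\nabla z\|_2^2\le C(\|z\|_2^2+\eps),\qquad C^{-1}\|z\|_2^2\le H\le C(\|z\|_2^2+\eps^2).
\end{equation}

\noindent
\emph{Step 3: Long times.} Let $\hat U(s)$ be $U_\eps(s)$ plus the constant that makes its integral equal to $m$. This constant is nonnegative and at most $C\eps$. We apply \eqref{H} and Gronwall's lemma to the solution $S(t,s)\hat U(s)$ in place of $u$, and obtain
\[
 \|\hat U(t)-S(t,s)\hat U(s)\|_1\le C\sqrt\eps\qquad\text{for }s\le t\le s+1 .
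\]
Now we use \eqref{telescope} for $\hat U$, with the partition of $[0,t]$ given by the integers and $t$. By Theorem \ref{T.contraction} the terms are bounded by a geometric series. Applying \eqref{main} also to $S(t,0)\hat U(0)-u(t)$, we find
\[
 \|z(t)\|_1\le C\big(e^{-\lambda t}\|z(0)\|_1+\sqrt\eps\,\big).
\]
Finally, $\|z\|_2^2\le\delta\|\nabla z\|_2^2+C_\delta\|z\|_1^2$ for every $\delta>0$. So \eqref{H} implies $H'+(2\lambda+1)H\le C(\|z\|_1^2+\eps)$, and integration gives \eqref{rate}.
\end{proof}

The order $\sqrt\eps$ cannot be improved, even in $L^1$ and for a time-constant signal.

\begin{proposition}\label{P.sharp}
Let $\Gamma$ be smooth and $D=\infty$. There are a smooth time-constant signal and a steady state $u_*$ of \eqref{ob1}--\eqref{ob3} such that all solutions as in Theorem \ref{T.limit} with the mass of $u_*$ satisfy
\[
 \sup_{t\le s\le t+1}\|U_\eps(s)-u_*\|_1\ge C^{-1}\sqrt\eps\qquad\text{for all }t\ge0\text{ and all small }\eps .
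\]
\end{proposition}

\begin{proof}
Choose a smooth $u_*\ge0$, $u_*\not\equiv0$, that vanishes on a nonempty open set $O$ and has $\|\Delta u_*\|_\infty<a_4$. It is a steady state with $\xi=1$ and $a_6w=a_4$ for $g=(a_4-\Delta u_*)/(2a_4)$. Let $\delta=\frac12\max u_*$, and choose a smooth $\psi$ with $\psi=1$ on $\{u_*\le\delta\}$ and $\int c\psi=0$.

Denote the supremum in the statement by $e$. We test \eqref{eqz} with $a_5\psi$ and \eqref{eqp} with $c\psi$, add, and integrate over $(t,t+1)$. The terms with $y$ cancel and the term with $\omega$ vanishes, so that
\[
 \int_t^{t+1}\!\!\int\psi\,(1-\xi_\eps)\le C(e+\eps).
\]
On $\{u_*>\delta\}$ we have $\delta(1-\xi_\eps)\le\frac\eps{\eps+U_\eps}(U_\eps+|z|)\le\eps+|z|$. Together with Jensen's inequality on $O$, where $U_\eps=z$, this gives
\[
 \frac{\eps|O|}{\eps+e/|O|}\le\int_t^{t+1}\!\!\int_O\frac\eps{\eps+U_\eps}\le C(e+\eps).
\]
Hence $(e+\eps)^2\ge C^{-1}\eps$.
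\end{proof}

\subsection{Global stability for the reaction-diffusion system}\label{S4.2}

By Theorem \ref{T.limit}, solutions of \eqref{rd1}--\eqref{rd3} with the same mass eventually have active concentrations within $C\sqrt\eps$ of each other. We now show that they converge to each other. In particular, the feedback term with coefficient $a_2$ cannot produce multistability when $\eps$ is small. For $X=(U,v,w)$ let
\[
 \|X\|_\eps=\|U\|_1+\eps\|v\|_1+\eps\|w\|_{L^1(\Omega)}.
\]
With $K=2a_4/c_0$ we consider the bounds
\begin{equation}\label{box}
 v\le K\ \text{ on }\Gamma,\qquad a_6w\le a_5K\ \text{ in }\Omega .
\end{equation}

\begin{theorem}\label{T.rd}
Every nonnegative solution of \eqref{rd1}--\eqref{rd3} satisfies \eqref{box} from some time on. For each $m>0$ there are $\eps_0,\lambda',C>0$ such that the following holds for all $\eps\le\eps_0$. If two nonnegative solutions $X_1,X_2$ with mass $m$ satisfy \eqref{box} at time $s$, then
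\begin{equation}\label{rdcontr}
 \|X_1(t)-X_2(t)\|_\eps\le Ce^{-\lambda'(t-s)}\|X_1(s)-X_2(s)\|_\eps\qquad\text{for }t\ge s .
\end{equation}
If $c$ is periodic in time, there is exactly one nonnegative solution with mass $m$ and the same period, and it attracts all nonnegative solutions with this mass. It is stationary if $c$ is constant in time.
\end{theorem}

\begin{proof}
\emph{Step 1: The bounds \eqref{box}.} For $K'\ge a_4/c_0$, the pair $(v_\eps-K',w_\eps-a_5K'/a_6)$ is a subsolution of the linear system obtained from \eqref{rd2}, \eqref{rd3} by replacing $c_\eps$ with $c_0$ and $\xi_\eps$ with $0$. This system is cooperative and obeys the comparison principle. As in \eqref{vw}, its solutions decay exponentially in $L^2$, and hence in $L^\infty$ by parabolic regularity. The choice $K'=K/2$ shows that \eqref{box} holds for large times. The choice $K'=K$ shows that \eqref{box} persists once it holds. From now on we take $s=0$.

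\medskip\noindent
\emph{Step 2: A cooperative system for the difference.} Write $X_i=(U_i,v_i,w_i)$ and $X=X_1-X_2=(z,y,\omega)$. The difference of the terms $c_\eps v_\eps-a_4\xi_\eps$ equals $\tilde cy-Vz$. Here $\tilde c\in[c_0,C]$ is the value of $c_\eps$ for $U_1$, and
\[
 V=\frac{a_4\eps}{(\eps+U_1)(\eps+U_2)}-\frac{\eps^2a_2a_3v_2}{(\eps a_3+U_1)(\eps a_3+U_2)} .
\]
If $\eps a_2a_3K\le a_4\min\{1,a_3\}^2$, then $0\le V\le a_4/(\eps+U_1)$. In the reversed time variable $t'$ the adjoint system reads
\begin{align*}
 \partial_{t'}\phi_1&=\Delta\phi_1+V(\phi_2-\phi_1),\\
 \eps\partial_{t'}\phi_2&=\eps\Delta\phi_2+\tilde c(\phi_1-\phi_2)+a_5(\phi_3-\phi_2),\\
 \eps\partial_{t'}\phi_3&=D\Delta\phi_3\ \text{ in }\Omega,\qquad D\partial_n\phi_3=a_6(\phi_2-\phi_3).
\end{align*}
For $D=\infty$ the last line is replaced by $\eps|\Omega|\partial_{t'}\phi_3=a_6\int(\phi_2-\phi_3)$. This system has bounded coefficients, obeys the comparison principle, and is solved by constants. The pairing $\langle X,\phi\rangle=\int(z\phi_1+\eps y\phi_2)+\eps\int_\Omega\omega\phi_3$ does not depend on time. Taking data with $|\phi|\le1$ shows that $\|X\|_\eps$ is nonincreasing.

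For small $\eps$ we have $m/2\le\int U_1\le m$, and the reaction terms in \eqref{rd1} are bounded. By \eqref{reg}, $U_1$ is uniformly H\"older continuous in space and time for $t\ge1$. So there are $r,\tau>0$ and a finite set of points in $\Gamma$, independent of $\eps$, with the following property. For each $t_1\ge1$ there is a point in this set such that, denoting by $B_r,B_{2r},B_{3r}$ the geodesic discs around it,
\begin{equation}\label{safe}
 U_1\ge m/(4|\Gamma|),\quad\text{and hence}\quad V\le C,\qquad\text{on }B_{3r}\times[t_1,t_1+\tau].
\end{equation}

\noindent
\emph{Step 3: A Doeblin-type lower bound.} Let $t'=t_1+\tau-t\in[0,\tau]$. As data at $t'=0$ we take the characteristic functions of the sets where $z$, $y$ and $\omega$ are positive. Then $0\le\phi\le1$. Replacing $\phi$ by $1-\phi$ if necessary, we have $\int_{B_r}\phi_1(0)\ge|B_r|/2$. Since $\langle X,1\rangle=0$, in both cases $|\langle X,\phi\rangle|=\frac12\|X(t_1+\tau)\|_\eps$.

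Below, $\delta_1,\dots,\delta_5$ are positive constants independent of $\eps$ and $t_1$. By \eqref{safe}, $\partial_{t'}\phi_1\ge\Delta\phi_1-C\phi_1$ in $B_{3r}$. Positivity of the Dirichlet heat kernel of $B_{3r}$ gives $\phi_1\ge\delta_1$ on $B_{2r}$ for $t'\ge\tau/4$. Duhamel's formula shows that
\begin{equation}\label{duhamel}
 \phi_2(t')\ge\frac{e^{-C}}\eps\int_{t'-\eps}^{t'}e^{(t'-t'')\Delta}(c_0\phi_1+a_5\phi_3)(t'')\,dt'' .
\end{equation}
Thus $\phi_2\ge\delta_2$ on $B_r$ for $t'\ge\tau/4+\eps$.

In the variable $t'/\eps$, the problem for $\phi_3$ does not contain $\eps$, and its source $a_6\phi_2$ is at least $a_6\delta_2\chi_{B_r}$. Compare $\phi_3$, over a time interval of unit length, with the solution that has zero initial data and a smooth, nonnegative, nontrivial source below this bound. The strong maximum principle and Hopf's lemma give $\phi_3\ge\delta_3$ on $\overline\Omega$ for $t'\ge\tau/4+2\eps$. For $D=\infty$ this follows directly from the differential equation.

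By \eqref{duhamel} again, $\phi_2\ge\delta_4$ on all of $\Gamma$ for $t'\ge\tau/2$, provided $\eps\le\tau/12$. We may assume $\delta_4\le\delta_1$. Since $V\ge0$, the function $\min\{\phi_1,\delta_4\}$ is a supersolution of the heat equation on $\Gamma\times(\tau/2,\tau)$. It equals $\delta_4$ on $B_r$ at $t'=\tau/2$. We conclude that all three components of $\phi(\tau)$ lie in $[\delta_5,1]$. Therefore
\[
 \tfrac12\|X(t_1+\tau)\|_\eps=\big|\big\langle X(t_1),\phi(\tau)-\tfrac{1+\delta_5}2\big\rangle\big|\le\tfrac{1-\delta_5}2\|X(t_1)\|_\eps ,
\]
and iteration proves \eqref{rdcontr}.

\medskip\noindent
\emph{Step 4: Periodic solutions.} Let $c$ be $T$-periodic. For any nonnegative solution $X_1$ with mass $m$, \eqref{rdcontr} shows that $X_1(nT)$ is a Cauchy sequence with respect to $\|\cdot\|_\eps$. It is bounded in $L^\infty$ for large $n$, and its limit satisfies \eqref{box}. By \eqref{rdcontr} the limit is a fixed point of the period map. Uniqueness and attraction follow from Step 1 and \eqref{rdcontr}. If $c$ is constant in time, every time shift of this solution is again $T$-periodic, so the solution is stationary.
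\end{proof}

\end{document}
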